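# A short proof that stability is not open

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieliebak, Frauenfelder and Paternain found a stable hypersurface in a symplectic 6-manifold near which an open dense set of hypersurfaces is unstable. We give a short proof. Near their example, the differential of a stabilizing form is nowhere proportional to the restricted symplectic form. This forces one Taylor coefficient at one closed orbit to vanish, and an explicit perturbation changes that coefficient.

## 1. Introduction

Let $\Sigma$ be a closed hypersurface in a symplectic manifold $(W,\Omega)$, and put $\omega=\Omega|_\Sigma$. The hypersurface is *stable* if it has a *stabilizing form*: a 1-form $\lambda$ that is nowhere zero on $\ker\omega$ and satisfies $\ker\omega\subset\ker d\lambda$. This is equivalent to the definition by conjugate characteristic foliations [CM, Lemma 2.3].

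**Theorem 1** ([CFP, Theorem 1.1]). *There is a stable closed hypersurface in a symplectic 6-manifold that has a $C^\infty$-neighbourhood in which an open dense set of hypersurfaces is unstable.*

**Previous work.** The proof in [CFP] has four stages.

1. Pinching makes the Anosov splitting of a nearby stable hypersurface $C^1$.
2. The Kanai connection then yields invariant complex structures on the stable and unstable bundles.
3. Theorems of Plante and Sadovskaya show that the weak bundles are smooth.
4. A theorem of Hasselblatt [H] says that typically they are not.

The last remark of [CFP] bypasses stage 3, but keeps stages 1 and 2 and quotes Hasselblatt's perturbation argument. That variant is the simplest earlier proof I know of.

There are related results in other dimensions. In dimension four, Cardona [C] uses KAM theory to obtain a residual set of unstable hypersurfaces near suitable stable ones. In dimensions at least eight, Cardona and Gironella [CG] find open sets of unstable hypersurfaces in every isotopy class.

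**What is new.** We keep the example of [CFP] and replace all four stages by two direct arguments.

- If $\lambda$ stabilizes a nearby hypersurface, then $d\lambda$ is not a multiple of $\omega$ at any point (Section 3).
- This forces the vanishing of a number $\kappa$, computed from the 3-jet of the return map of one closed orbit. An explicit perturbation changes $\kappa$ to $\kappa+t$ (Section 4).

The only inputs from hyperbolic dynamics are the textbook facts (A) and (B) below. We need no connection, no differentiability of the splitting, no transitivity, and no rigidity or genericity theorem.

Sections 2–4 are the whole proof of Theorem 1. A remark in [CFP] adds that the theorem also holds for $C^k$ hypersurfaces, $k\ge2$. For completeness we prove this in the appendix, which is not needed for Theorem 1.

**Borrowed ideas.** The example and the use of Stokes' theorem come from [CFP], and the form $\psi$ appears in Kanai's work [K]. The estimate in Section 3 is the usual bunching estimate. In [K] and [CFP] it is applied to a covariant derivative; we apply it to the 2-form itself. The number $\kappa$ is a resonant coefficient of the kind familiar from Birkhoff normal forms.

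## 2. The example

Let $G=\mathrm{PSL}_2(\mathbb C)$, and let $\Gamma\subset G$ be the fundamental group of a closed oriented hyperbolic 3-manifold. Write the Maurer–Cartan form as
$$g^{-1}dg=\begin{pmatrix}\theta&\xi\\ \zeta&-\theta\end{pmatrix},\qquad\text{so that}\qquad d\theta=-\xi\wedge\zeta .$$
Right multiplication by $\operatorname{diag}(e^{w/2},e^{-w/2})$ pulls $(\theta,\xi,\zeta)$ back to $(\theta,e^{-w}\xi,e^{w}\zeta)$. Imaginary $w$ give a circle $K$, and $\Sigma=\Gamma\backslash G/K$ is the unit tangent bundle of the hyperbolic manifold. Real $w$ give the geodesic flow on $\Sigma$, whose generator we call $R$.

The forms $\operatorname{Re}\theta$ and $\xi\wedge\zeta$ descend to $\Sigma$. Define real forms $\alpha,\psi$ on $\Sigma$ by
$$\alpha=2\operatorname{Re}\theta,\qquad d\alpha+i\psi=-2\,\xi\wedge\zeta .$$
They have the following properties.

- The form $\psi$ is closed, $\alpha(R)=1$, and $i_R\psi=i_Rd\alpha=0$. On $\ker\alpha\cong\mathbb C^2$, the form $\psi$ is the imaginary part of a complex symplectic form. Hence $\ker\psi=\mathbb RR$.
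- Since $(\xi\wedge\zeta)^2=0$, we have $\psi^2=(d\alpha)^2$ and $\psi\wedge d\alpha=0$.
- On the fibre sphere $S=\mathrm{PSU}(2)/K\subset\Sigma$ we have $\alpha=0$ and $\zeta=-\bar\xi$. Hence $i\psi=2\,\xi\wedge\bar\xi$ there, and $\psi|_S$ is an area form.

On $W=\mathbb R\times\Sigma$, with $r$ the first coordinate, put $\Omega=\psi+d(r\alpha)$. This form is symplectic, since $\Omega^3=3(1+r^2)\,dr\wedge\alpha\wedge\psi^2$. The hypersurface $\{r=0\}$ is stabilized by $\alpha$.

Nearby hypersurfaces are the graphs of small functions $h$ on $\Sigma$. The graph of $h$, identified with $\Sigma$, carries the form $\omega_h=\psi+d(h\alpha)$. By the properties above,
$$\int_S\omega_h\ne0\qquad\text{and}\qquad\omega_h^2\text{ is exact.}\tag{1}$$
For small $h$, let $X_h$ be the vector field spanning $\ker\omega_h$ with $\alpha(X_h)=1$. It is $C^1$-close to $R$ when $h$ is $C^2$-small.

Give $\Sigma$ the metric $\alpha^2+|\xi|^2+|\zeta|^2$. The time-$t$ map of $R$ multiplies lengths by $e^{-t}$ on $E^s=\{\alpha=\zeta=0\}$ and by $e^t$ on $E^u=\{\alpha=\xi=0\}$. So $R$ is Anosov. We use two standard facts about Anosov flows on a closed connected manifold; see [KH, Chapters 17–18] or [FH, Chapters 5–6].

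**(A)** Anosov vector fields $X$ form a $C^1$-open set, and the invariant splitting $\mathbb RX\oplus E^s\oplus E^u$ depends continuously on the point and on $X$.

**(B)** Any two points are joined by a finite chain of $C^1$ arcs, each tangent to $\mathbb RX$, to $E^s$ or to $E^u$. (This is the stable manifold theorem together with local product structure.)

By (A), there is a $C^2$-open ball $\mathcal U$ about $0$ such that, for $h\in\mathcal U$, the field $X_h$ is Anosov and its time-one map $f$ satisfies
$$\|df|_{E^s}\|\le e^{-3/4},\qquad\|df^{-1}|_{E^u}\|\le e^{-3/4},\qquad\|df^{\pm1}\|\le e^{5/4}.\tag{2}$$

By Cartan's formula, a closed form annihilated by $X_h$ is invariant under the flow, and its restriction to a transversal is invariant under return maps. This applies to $\omega_h$, and to $d\lambda$ for any stabilizing form $\lambda$.

## 3. The form $d\lambda$ is nowhere a multiple of $\omega$

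**Proposition 2.** *Let $h\in\mathcal U$, let $\lambda$ be a $C^2$ stabilizing form for $\omega_h$, and let $c\in\mathbb R$. Then $\beta=d\lambda-c\,\omega_h$ vanishes at no point.*

*Proof.* The form $\beta$ is $C^1$, flow-invariant and annihilated by $X_h$. In the identity
$$\beta(v,w)=\beta(df^nv,df^nw)$$
let $n\to+\infty$ or $n\to-\infty$. This shows that $\beta$ vanishes on $E^s\times E^s$ and on $E^u\times E^u$. So $\beta$ is determined by its values on $E^s\times E^u$.

Suppose $\beta_x=0$. Then $\beta$ vanishes along the orbit of $x$. Let $y$ be joined to $x$ by an arc tangent to $E^s$. By (2), the distance from $f^ny$ to $f^nx$ is $O(e^{-3n/4})$. Since $\beta$ is Lipschitz, $|\beta_{f^ny}|=O(e^{-3n/4})$. For $v\in E^s_y$ and $w\in E^u_y$ we obtain
$$|\beta_y(v,w)|=|\beta_{f^ny}(df^nv,df^nw)|=O\big(e^{-3n/4}\,e^{-3n/4}\,e^{5n/4}\big)\longrightarrow0 .$$
Thus $\beta_y=0$. The same argument with $f^{-1}$ applies to arcs tangent to $E^u$. By (B), $\beta$ vanishes identically.

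So $d\lambda=c\,\omega_h$. Integrating over $S$ and using (1) gives $c=0$. Then $\lambda$ is closed, and by (1) the volume form $\lambda\wedge\omega_h^2$ is exact. This contradicts Stokes' theorem. ∎

## 4. One closed orbit

In this section all functions and forms are smooth. Closed orbits are always traversed once. We first record the standard way to perturb a return map.

Let $h\in\mathcal U$, let $\gamma$ be a closed orbit of $X_h$, and let $D$ be a small transverse disc meeting $\gamma$ only at $p$. Take coordinates $z\in\mathbb R^4$ on $D$ centred at $p$. Let $P$ be the return map, and let $\sigma$ be the constant symplectic form equal to $\omega_h|_D$ at $p$. Then $A=dP(0)$ preserves $\sigma$. For a real polynomial $Q(z)$, define the vector field $Y_Q$ by $i_{Y_Q}\sigma=dQ$.

**Lemma 3.** *There is a linear map $Q\mapsto q\in C^\infty(\Sigma)$, with $q=0$ near $D$, that has the following property. If $Q$ is homogeneous of degree $m\ge2$ and $h+q\in\mathcal U$, then $\gamma$ is an orbit of $X_{h+q}$. Its return map is $P\circ g$, where $g$ equals the time-one map of $Y_Q$ up to $O(|z|^m)$.*

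*In particular, every $\sigma$-symplectic matrix near $A$ is the linearized return map for a $C^\infty$-small perturbation of $h$.*

*Proof.* Take a thin flow box with coordinates $(\tau,z)$, $0\le\tau\le\varepsilon$, in which $X_h=\partial_\tau$. Choose it to meet $D$ only in $\{\tau=0\}$ and $\gamma$ only in $\{z=0\}$. Put
$$q=\rho(\tau)\chi(z)Q(z),$$
where $\rho$ has support in $(0,\varepsilon)$ and integral 1, and $\chi$ is a cutoff equal to 1 near $0$. Near $z=0$,
$$\omega_{h+q}=\omega_h+\rho\,dQ\wedge\alpha+O(|z|^m).$$
The kernel of this form is spanned by a field $\partial_\tau+Z$, with $Z$ tangent to the slices $\tau=\text{const}$. Restrict the equation $i_{\partial_\tau+Z}\,\omega_{h+q}=0$ to a slice. Since $\alpha(\partial_\tau)=1$, it reads
$$i_Z\big(\sigma+O(|z|)\big)=\rho\,dQ+O(|z|^m).$$
Hence $Z=\rho\,Y_Q+O(|z|^m)$, and integrating across the box gives $g$.

For $m=2$, the field $Y_Q$ is an arbitrary infinitesimally symplectic matrix, and $A$ becomes $A\exp Y_Q$. This gives the last assertion. ∎

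### Proof of Theorem 1

Fix a closed orbit of $R$, that is, a closed geodesic, and let $T$ be its period. Fix a small transverse disc $D$ with coordinates. The eigenvalues of the linearized return map have moduli $e^{\pm T}$.

After shrinking $\mathcal U$, the implicit function theorem continues this orbit to all $h\in\mathcal U$. Translate the coordinates so that the fixed point $p$ of the return map $P$ is the origin. Then $\sigma$ and the 3-jet of $P$ depend continuously on $h\in\mathcal U\cap C^\infty$ in the $C^\infty$ topology.

The eigenvalues of $A=dP(0)$ are $\mu_1^{\pm1},\mu_2^{\pm1}$, with $|\mu_1|,|\mu_2|$ close to $e^{-T}$. So we may assume:
$$\text{no product of three eigenvalues, repetitions allowed, equals }1.\tag{3}$$

**Step 1: the number $\kappa$.** Suppose $\mu_1\ne\mu_2$. Choose complex-valued linear coordinates with
$$x_j\circ A=\mu_jx_j,\qquad y_j\circ A=\mu_j^{-1}y_j,\qquad\sigma=dx_1\wedge dy_1+dx_2\wedge dy_2 .$$
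Take them real if the $\mu_j$ are real. Otherwise take $x_2=\bar x_1$ and $y_2=\bar y_1$.

Let $F_j$ be the space of complex 2-forms whose coefficients are homogeneous polynomials of degree $j$. The operator $A^*$ is diagonal in the monomial basis of $F_j$, and its eigenvalues are products of $j+2$ eigenvalues of $A$. Therefore:

1. The $A$-invariant elements of $F_0$ are spanned by $dx_1\wedge dy_1$ and $dx_2\wedge dy_2$.
2. By (3), $A^*-1$ is invertible on $F_1$.
3. The monomial $\nu=y_1y_2\,dx_2\wedge dx_1\in F_2$ is $A$-invariant. So it has coefficient zero in every element of $(A^*-1)F_2$.

Put $\beta_0=dx_1\wedge dy_1$. By item 2, there is a unique $\beta_1\in F_1$ such that
$$P^*(\beta_0+\beta_1)=\beta_0+\beta_1+\eta+O(|z|^3)\qquad\text{for some }\eta\in F_2.\tag{4}$$
Define $\kappa$ to be the coefficient of $\nu$ in $\eta$.

Let $\mathcal G$ be the set of $h\in\mathcal U\cap C^\infty$ for which $\mu_1\ne\mu_2$ and $\kappa\ne0$ for some choice of coordinates as above. Simple eigenvalues and their eigenvectors can locally be chosen continuously, and $\kappa$ is then a continuous function of $\sigma$ and the 3-jet of $P$. So $\mathcal G$ is open.

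**Step 2: the graph of every $h\in\mathcal G$ is unstable.** Suppose $\lambda$ stabilizes $\omega_h$. The form $d\lambda|_D$ is $P$-invariant. By item 1, its value at $p$ is
$$c_1\,dx_1\wedge dy_1+c_2\,dx_2\wedge dy_2 .$$
If $c_1=c_2$, this number is real and $d\lambda-c_1\omega_h$ vanishes at $p$, contrary to Proposition 2. So we can form
$$\beta=\frac{(d\lambda-c_2\,\omega_h)|_D}{c_1-c_2}.$$
This form is $P$-invariant and has value $\beta_0$ at the origin.

Compare Taylor terms in $P^*\beta=\beta$. The terms of degree one show that the linear part of $\beta$ is $\beta_1$. If $\beta_2$ is its quadratic part, the terms of degree two give
$$\eta+(A^*-1)\beta_2=0 .$$
By item 3, $\kappa=0$. This contradicts $h\in\mathcal G$.

**Step 3: $\mathcal G$ is dense.** Let $h\in\mathcal U\cap C^\infty$. Matrices with distinct eigenvalues are dense in $\mathrm{Sp}(4,\mathbb R)$, because the discriminant is a nonzero analytic function on this connected group. By Lemma 3 we may therefore assume $\mu_1\ne\mu_2$.

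Put $I_j=x_jy_j$ and $Q=I_1I_2$. This is a real polynomial of degree four. By Lemma 3, for small $t$ the function $h+tq$ has return map $P\circ g_t$, where
$$g_t(z)=z+tY_Q(z)+O(|z|^4).$$
The form $\sigma$ and the 2-jet of the return map are unchanged. So we keep the same coordinates, and $\beta_0,\beta_1$ are unchanged. Pulling (4) back by $g_t$ shows that $\eta$ becomes $\eta+t\,L_{Y_Q}\beta_0$.

From $i_{Y_Q}\sigma=I_2\,dI_1+I_1\,dI_2$ we read off $i_{Y_Q}\beta_0=I_2\,dI_1$. Hence
$$L_{Y_Q}\beta_0=dI_2\wedge dI_1=(y_2\,dx_2+x_2\,dy_2)\wedge(y_1\,dx_1+x_1\,dy_1).$$
The coefficient of $\nu$ here is 1. So $\kappa$ becomes $\kappa+t$, and $h+tq\in\mathcal G$ for all sufficiently small $t\ne0$.

The graphs of the functions in $\mathcal U\cap C^\infty$ form a neighbourhood of the stable hypersurface $\{r=0\}$. Those of the functions in $\mathcal G$ form an open dense subset of it and are unstable. ∎

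**Remark.** The proof also gives the reformulation in [CFP]: among closed 2-forms near $\psi$ and cohomologous to it, an open dense set has no stabilizing form. Replace $\omega_h$ by such a form $\omega$, and $\omega_{h+q}$ by $\omega+d(q\alpha)$.

## Appendix. Hypersurfaces of class $C^k$

The number $\kappa$ involves four derivatives of $h$. To reach $C^2$ we combine Proposition 2 and Lemma 3 with a condition on eigenvalues alone. As in [CFP, Remark 3.2], stabilizing forms need only be of class $C^2$ on $\Sigma$.

Let $\mathcal R$ be the set of $h\in\mathcal U$ for which some closed orbit of $X_h$ has two distinct real stable eigenvalues.

**Theorem 4.** *For $\mathcal U$ small enough, no $\omega_h$ with $h\in\mathcal R$ has a $C^2$ stabilizing form. For every $2\le k\le\infty$, the set $\mathcal R\cap C^k$ is open and dense in $\mathcal U\cap C^k$ in the $C^k$ topology.*

The use of $S^2$ below comes from [CFP], and the winding argument is an idea of Bonatti and Viana [BV]. We need two more classical facts.

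**(C) Structural stability** ([LMM, Appendix A], [FH, Chapter 5]). Along a smooth path $X_t$ of Anosov fields, there is a continuous family of homeomorphisms, starting at the identity, that carry the oriented orbits of $X_0$ to those of $X_t$.

**(D) Specification** ([Bo], [KH, §18.3]). For each $\varepsilon>0$ there is a bound such that any two orbit segments of $R$ are $\varepsilon$-shadowed in turn by one periodic trajectory, with transition times below that bound.

*Proof. Openness.* Hyperbolic closed orbits and their eigenvalues vary continuously under $C^1$ perturbations of the vector field. So $\mathcal R$ is $C^2$-open.

*Instability.* The sphere $S$ is transverse to $\mathbb RR\oplus E^u=\{\xi=0\}$. By (A) we may assume that it is transverse to $\mathbb RX_h\oplus E^u$ for all $h\in\mathcal U$. Then $E^s|_S\cong TS$.

Suppose $h\in\mathcal R$ has a stabilizing form $\lambda$, and let $p$ lie on an orbit as in the definition of $\mathcal R$. As in Step 2, $d\lambda=c_1\,dx_1\wedge dy_1+c_2\,dx_2\wedge dy_2$ at $p$, now with real coordinates and coefficients. Put $\beta=d\lambda-c_2\omega_h$.

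Both $\beta^2$ and $\omega_h^2$ are invariant 4-forms annihilated by $X_h$. So $\beta^2=u\,\omega_h^2$ for an invariant $C^1$ function $u$, and $u(p)=0$. The bounded invariant form $du$ vanishes on $X_h$, $E^s$ and $E^u$. Hence $u\equiv0$.

By Proposition 2, $\beta$ is nowhere zero. So the pairing $\beta\colon E^s\times E^u\to\mathbb R$ has rank one everywhere. Its kernel in $E^s$ gives a continuous line field on $S\cong S^2$, which is impossible.

*Density.* Smooth functions are dense in $C^k$. So it suffices to show that $\mathcal R$ meets every $C^\infty$-open neighbourhood $\mathcal O\subset\mathcal U$ of a smooth $h$. A real $2\times2$ matrix with a real eigenvalue is a limit of matrices with distinct real eigenvalues. By Lemma 3, it is therefore enough to find a function in $\mathcal O$ with a closed orbit that has a real stable eigenvalue.

Take a closed orbit $\gamma$ of $X_h$. We may assume that, in some basis, its stable return matrix is $b\operatorname{Rot}(a)$ with $b>0$ and $0<a<\pi$. For small $\delta>0$, Lemma 3 gives a path $h_t=h+tq\in\mathcal O$, $0\le t\le1$, along which this matrix is $b\operatorname{Rot}(a+\delta t)$.

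Since $\mathcal U$ is convex, (C) gives a continuous family of homeomorphisms $H_t$ carrying the orbits of $R$ to those of $X_{h_t}$. The continuation of a hyperbolic closed orbit is unique, so $\gamma_0=H_t^{-1}(\gamma)$ does not depend on $t$. Let $D_0$ be a small closed disc transverse to $\gamma_0$ at a point $p_0$.

Choose a frame of the stable bundle of $X_{h_t}$ at $H_t(x)$, continuous in $(x,t)\in D_0\times[0,1]$. Each $R$-orbit arc from $D_0$ to $D_0$ now gives a path $M(t)$ of invertible $2\times2$ matrices: the stable derivative of the flow along the image of the arc under $H_t$. This path depends continuously on the arc. After a change of frame depending only on $t$, the path of $\gamma_0$ is $b\operatorname{Rot}(a+\delta t)$.

Call the total change of argument along a path of nonzero plane vectors its *winding*. If $N$ is a small enough neighbourhood of $p_0$ in $D_0$, then for any single turn near $\gamma_0$ starting in $N$, the matrix $M(t)$ rotates every vector by an angle within $\delta/4$ of $a+\delta t$. So replacing a path $v(t)$ by $M(t)v(t)$ increases its winding by at least $\delta/2$.

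Apply (D) to a long segment of $\gamma_0$ and a single point off $\gamma_0$. We get a number $L$ and, for every large $n$, a periodic trajectory of $R$ consisting of an arc of length at most $L$ followed by $n$ turns starting in $N$. It is not multiply covered: the turns take up more than half its length, and they avoid its visit near the chosen point.

The arcs from $D_0$ to $D_0$ of length at most $L$ form a compact family. So for these arcs the winding of $M(t)e_1$, where $e_1=(1,0)$, is at least $-C$, with $C$ independent of $n$. For the whole closed orbit, the winding of $M(t)e_1$ is then at least $n\delta/2-C$. For large $n$ this exceeds $\pi$, so $M(t)e_1$ is parallel to $e_1$ for some $t$. The corresponding closed orbit of $X_{h_t}$ has a real stable eigenvalue. ∎
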